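\documentclass[leqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\K}{\mathrm K}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Calabi--Yau manifolds without stability conditions}
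\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 5$, we construct a compact complex manifold of dimension $n$ with trivial canonical bundle whose derived category carries no Bridgeland stability condition, whatever central charge is allowed. We also show that an iterated principal torus bundle carrying a stability condition with cohomological central charge is a complex torus. On the Iwasawa manifold, and on some simply connected Calabi--Yau threefolds, we exclude all central charges that factor through Bott--Chern cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a connected compact complex manifold. We write $\Db(X)$ for the derived category of complexes of $\cO_X$-modules with bounded coherent cohomology, and $\K(X)$ for its Grothendieck group. We call $X$ \emph{Calabi--Yau} if its canonical bundle is trivial; no K\"ahler metric is assumed. Calabi--Yau manifolds are the motivating case for Bridgeland's theory of stability conditions \cite{Bri07}, and the first problem of the theory is whether $\Db(X)$ has any stability condition at all.

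Existence has been established, among other cases, for:
\begin{itemize}
\item projective K3 surfaces and abelian surfaces \cite{Bri08}, abelian threefolds \cite{BMS}, and quintic threefolds \cite{Li19};
\item all projective manifolds, by a recent theorem of Li \cite{Li26}, extended to projective families in \cite{LLL};
\item generic non-projective K3 surfaces \cite{HMS} and generic complex tori \cite{Mei}.
\end{itemize}
Categories known to have no stability condition include phantom categories, derived categories of affine schemes of positive dimension (see \cite{Kaw}), and the smooth and proper category of Haiden and Wu \cite{HW}. To our knowledge, the literature contains no such example among derived categories of compact Calabi--Yau manifolds.

Our main result answers the existence problem for compact Calabi--Yau manifolds in the negative.

\begin{Thm}[Theorem \ref{thm:main}]\label{intro:1}
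For every $n\geq 5$ there is a compact Calabi--Yau manifold $X$ of dimension $n$ such that no homomorphism $Z\colon \K(X)\to\C$ is the central charge of a stability condition on $\Db(X)$.
\end{Thm}

Here, and throughout the paper, stability conditions are meant in the original and weakest sense of \cite{Bri07}. The central charge need not factor through a lattice of finite rank, and neither the support property nor local finiteness is assumed. The manifolds in Theorem \ref{intro:1} are not K\"ahler.

Usually one only considers central charges that are functions of the Chern character. We say that a stability condition is \emph{cohomological} if $Z$ factors through the Chern character in $H^*(X,\C)$. It is \emph{of Bott--Chern type} if $Z$ factors through the Chern character in Bott--Chern cohomology, which is a weaker requirement. For such central charges, existence already fails on classical manifolds.

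\begin{Thm}[Theorem \ref{thm:tower} and Corollary \ref{cor:iwasawa}]\label{intro:2}
Let $X$ be an iterated holomorphic principal torus bundle. If $\Db(X)$ has a cohomological stability condition, then $X$ is a complex torus. The Iwasawa manifold has no stability condition of Bott--Chern type.
\end{Thm}

Iterated principal torus bundles are Calabi--Yau. They include the primary Kodaira surfaces and all complex parallelizable nilmanifolds. Theorem \ref{intro:2} is a categorical counterpart of the theorem of Benson--Gordon and Hasegawa \cite{BG,Has} that a K\"ahler nilmanifold is a torus.

An infinite fundamental group is not essential. The next result concerns elliptic bundles over K3 surfaces, of the kind studied by Goldstein--Prokushkin \cite{GP} and Fu--Yau \cite{FY}.

\begin{Thm}[Corollary \ref{cor:k3}]\label{intro:3}
There are simply connected compact Calabi--Yau threefolds with no locally finite stability condition of Bott--Chern type.
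\end{Thm}

We do not know whether Theorem \ref{intro:1} holds in dimensions three and four, and our results leave the K\"ahler case open.

\subsection*{Sketch of the proof}
A semistable object has non-zero central charge. For Theorems \ref{intro:1} and \ref{intro:2}, we find a torus $T\subset X$ such that $\cO_T$ is semistable for every stability condition, while its class is torsion in $\K(X)$ or zero in cohomology.

For projective varieties, Fu, Li and Zhao \cite[Theorem 2.13]{FLZ} control the supports of Harder--Narasimhan factors through their invariance under $\Pic^0(X)$, which they deduce from a theorem of Polishchuk \cite{Pol} on algebraic group actions. In the analytic setting we use first-order symmetries. A class in $H^0(T_X)\oplus H^1(\cO_X)$ gives a natural transformation $\mathrm{id}\to[1]$. If it vanishes on an object, then it vanishes on all Harder--Narasimhan truncations of that object. Once the truncations are known to be supported on a subvariety, the same argument applies to classes that are defined only near this subvariety. We can therefore descend through a tower of torus fibrations.

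To make the class of $\cO_T$ torsion, we first construct a Calabi--Yau threefold containing a cycle of rational curves whose loop has infinite order in homology. Over it we take a flat bundle of abelian surfaces with unipotent monodromy around this loop. Transport along a rational curve does not change a class in $\K(X)$, so the monodromy imposes a relation, and this relation kills the class of an elliptic curve up to torsion.

\section{Semistability of tori}

\subsection{Generalities on stability conditions}

\begin{Def}[\cite{Bri07}]
A \emph{slicing} $\cP$ of $\Db(X)$ consists of full additive subcategories $\cP(\phi)$, for $\phi\in\R$, with the following properties:
\begin{enumerate}
\item[(a)] $\cP(\phi+1)=\cP(\phi)[1]$;
\item[(b)] $\Hom(\cP(\phi),\cP(\phi'))=0$ for $\phi>\phi'$;
\item[(c)] every object has a finite \emph{Harder--Narasimhan (HN) filtration}, with factors in categories $\cP(\phi_1),\dots,\cP(\phi_m)$ for some $\phi_1>\dots>\phi_m$.
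\end{enumerate}
A non-zero object of $\cP(\phi)$ is \emph{semistable} of phase $\phi$. A \emph{stability condition} is a slicing together with a homomorphism $Z\colon\K(X)\to\C$ that sends every semistable object of phase $\phi$ into $\R_{>0}e^{i\pi\phi}$.
\end{Def}

For a stability condition the categories $\cP(\phi)$ are abelian, and their simple objects are called \emph{stable}. If the stability condition is locally finite, then these categories have finite length. This is all that we use of local finiteness.

We call a distinguished triangle $A\to F\to B\to A[1]$ a \emph{cut} of $F$ if
\begin{equation}\label{eq:cut}
\Hom(A,B)=\Hom(A,B[-1])=0.
\end{equation}
Given a slicing and $\phi\in\R$, the HN filtration provides a cut of $F$ in which the factors of $A$ have phases $>\phi$ and those of $B$ have phases $\leq\phi$. We call these objects $A$ and $B$ the \emph{truncations} of $F$. The first and the last HN factor of $F$ are truncations.

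For a compact analytic subset $S\subset X$, let $\Db_S(X)$ be the full subcategory of objects whose cohomology sheaves are supported in $S$. If $U$ is an open neighbourhood of $S$, then restriction $\Db_S(X)\to\Db_S(U)$ is an equivalence, with inverse given by extension by zero.

Bismut, Shen and Wei \cite{BSW} construct a Chern character $\ch_\BC\colon\K(X)\to\bigoplus_pH^{p,p}_\BC(X)$ that refines the one in de Rham cohomology. We need the following case of their Riemann--Roch theorem \cite[Theorem 1.1]{BSW}. If $i\colon T\hookrightarrow X$ is a compact submanifold with trivial normal bundle and $M$ is a vector bundle on $T$, then
\begin{equation}\label{eq:rr}
\ch_\BC(i_*M)=i_*\ch_\BC(M).
\end{equation}

\subsection{First-order symmetries}
Let $U$ be a complex manifold and let $\xi=(v,\eta)\in H^0(U,T_U)\oplus H^1(U,\cO_U)$. Represent $\eta$ by a cocycle $(\eta_{ab})$ on an open cover $(U_a)$. For an $\cO_U$-module $G$, define an $\cO_U$-module $J_\xi G$ as follows. On $U_a$ it is $G\oplus G$, with the module structure
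\[
h\cdot(s,t)=(hs,\;ht+v(h)s).
\]
These modules are glued by $(s,t)\mapsto(s,t+\eta_{ab}s)$. The functor $J_\xi$ is exact, and there is a functorial exact sequence
\begin{equation}\label{eq:jet}
0\to G\to J_\xi G\to G\to0.
\end{equation}
Up to functorial isomorphism, it does not depend on the cover or on the cocycle. Applied to complexes, it gives morphisms $\xi_F\colon F\to F[1]$, natural in $F\in\Db(U)$ and compatible with restriction to open subsets. We say that $\xi$ \emph{kills} $F$ if $\xi_F=0$.

\begin{Lem}\label{lem:nabla}
If $\xi$ kills $F$, then it kills every cohomology sheaf of $F$. A sheaf $G$ is killed by $\xi$ if and only if there are $\C$-linear endomorphisms $\nabla_a$ of $G|_{U_a}$ such that
\begin{equation}\label{eq:nabla}
\nabla_a(hs)=h\nabla_a(s)+v(h)s,\qquad \nabla_b-\nabla_a=\eta_{ab}\cdot\mathrm{id}.
\end{equation}
In this case, if $I$ is a coherent ideal with $v(I)\subset I$, then $\xi$ kills $I^kG/I^{k+1}G$ for all $k\geq0$.
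\end{Lem}
\begin{proof}
If $\xi_F=0$, then $J_\xi F\to F$ has a section in the derived category. As $J_\xi$ is exact, taking cohomology gives a section of $J_\xi\cH^j(F)\to\cH^j(F)$. A splitting of \eqref{eq:jet} has the form $s\mapsto(s,\nabla_as)$ on $U_a$, and \eqref{eq:nabla} says that these maps are $\cO_U$-linear and glue. Finally, the operators $\nabla_a$ preserve $I^kG$.
\end{proof}

The following diagram chase is of the same kind as the one in Mukai's lemma; compare \cite[Section 2]{HMS}.

\begin{Lem}\label{lem:cut}
Let $A\xrightarrow{f}F\xrightarrow{g}B\to A[1]$ be a cut in $\Db(U)$.
\begin{enumerate}
\item[(a)] If $\xi$ kills $F$, then it kills $A$ and $B$.
\item[(b)] Every non-zero direct summand $A'$ of $A$ satisfies $\Hom(A',F)\neq0$. Every non-zero direct summand $B'$ of $B$ satisfies $\Hom(F,B')\neq0$.
\end{enumerate}
In particular, every connected component of $\Supp A$ and of $\Supp B$ meets $\Supp F$.
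\end{Lem}
\begin{proof}
(a) By naturality, $f[1]\circ\xi_A=\xi_F\circ f=0$. So $\xi_A$ factors through a morphism $A\to B$, which vanishes by \eqref{eq:cut}. Likewise $\xi_B\circ g=0$, so $\xi_B$ factors through a morphism $A[1]\to B[1]$, which vanishes.

(b) If $\Hom(A',F)=0$, then the inclusion $A'\to A$ factors through $B[-1]$, so it is zero by \eqref{eq:cut}. The argument for $B'$ is dual. The last assertion follows because each connected component of the support of an object splits off a direct summand.
\end{proof}

\subsection{Localization to fibres}
For the rest of this section we fix a slicing $\cP$ of $\Db(X)$.

\begin{Def}
A compact analytic subset $S\subset X$ is \emph{$\cP$-closed} if all truncations of all objects of $\Db_S(X)$ lie in $\Db_S(X)$.
\end{Def}

Of course $X$ itself is $\cP$-closed. By a \emph{family of tori} we mean a proper surjective holomorphic submersion $p\colon V\to W$ all of whose fibres are complex tori. By Grauert's theorem, $R^1p_*\cO_V$ and $p_*T_{V/W}$ are then locally free and commute with base change. Hence, if $W$ is a polydisc (possibly a point) and $T$ is a fibre, the restriction maps
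\begin{equation}\label{eq:surj}
H^1(V,\cO_V)\to H^1(T,\cO_T),\qquad H^0(V,T_{V/W})\to H^0(T,T_T)
\end{equation}
are surjective.

\begin{Prop}\label{prop:loc}
Let $S\subset X$ be $\cP$-closed, and let $V$ be a family of tori over a polydisc. Let $h\colon U\to V$ be a holomorphic map, defined on an open neighbourhood of $S$, which sends $S$ into one fibre $T$. Then $S\cap h^{-1}(x)$ is $\cP$-closed for every $x\in T$.
\end{Prop}
\begin{proof}
Let $F$ be supported in $S\cap h^{-1}(x)$, and let $\eta\in H^1(V,\cO_V)$. The class $\eta$ vanishes on a ball around $x$, so $h^*\eta$ vanishes on a neighbourhood of $\Supp F$. Thus $(0,h^*\eta)$ kills $F|_U$. Since $S$ is $\cP$-closed, the truncation triangles of $F$ lie in $\Db_S(X)\simeq\Db_S(U)$ and are cuts in $\Db(U)$. Let $G$ be a cohomology sheaf of a truncation. By Lemmas \ref{lem:cut} and \ref{lem:nabla}, there are local $\cO$-linear endomorphisms $\nabla_a$ of $G$ with $\nabla_b-\nabla_a=h^*\eta_{ab}\cdot\mathrm{id}$.

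Let $\nu\colon Y\to U$ be a resolution of an irreducible component of $\Supp G$. The quotient $G'$ of $\nu^*G$ by its torsion has rank $r>0$, and the $\nabla_a$ act on it. Their traces are holomorphic functions on the locus where $G'$ is locally free. The complement of this locus has codimension at least two, so the traces extend. Their differences are $r\,\nu^*h^*\eta_{ab}$, and therefore $\nu^*h^*\eta=0$.

By \eqref{eq:surj}, the map $g=h\nu\colon Y\to T$ thus induces zero on $H^1(\cO)$. For every holomorphic $1$-form $\alpha$ on $T$ we can then write $g^*\bar\alpha=\dbar u$. Since $\alpha$ is closed, $\partial\dbar u=0$, and since $Y$ is compact and connected, $u$ is constant. So $g^*\alpha=0$ for all $\alpha$, and $g$ is constant.

Hence every truncation of $F$ is supported on finitely many fibres of $h$. By Lemma \ref{lem:cut}, only the fibre over $x$ occurs.
\end{proof}

\subsection{Line bundles on tori}
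The comparison of top and bottom cohomology sheaves in the next proof is the argument of \cite[Lemma 2.14]{FLZ}, attributed there to Bayer.

\begin{Lem}\label{lem:pure}
Let $i\colon T\hookrightarrow X$ be a complex torus with trivial normal bundle, and let $M$ be a line bundle on $T$. Assume that every cohomology sheaf of every truncation of $i_*M$ is an iterated extension of sheaves $i_*(M\otimes L)$ with $L\in\Pic^0(T)$. Then $i_*M$ is semistable.
\end{Lem}
\begin{proof}
Write $M_L=i_*(M\otimes L)$. A non-trivial line bundle in $\Pic^0(T)$ has no cohomology. As the normal bundle is trivial, the local-to-global spectral sequence gives $\Ext^*(M_L,M_{L'})=0$ for $L\neq L'$. So each truncation is a direct sum of objects of the mutually orthogonal triangulated subcategories $\langle M_L\rangle$. By Lemma \ref{lem:cut}(b), it lies in $\langle i_*M\rangle$.

Let $A$ and $A'$ be non-zero truncations. Let $k$ be the top degree of the cohomology of $A$, and $l$ the bottom degree of that of $A'$. The sheaf $\cH^k(A)$ has some $M_L$ as a quotient, so $\Hom(A,M_L[-k])\neq0$, and $L$ is trivial. Likewise $\cH^l(A')$ contains $i_*M$. The composition
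\[
A\to\cH^k(A)[-k]\to i_*M[-k]\to\cH^l(A')[-k]\to A'[l-k]
\]
is non-zero on $\cH^k$. Therefore
\begin{equation}\label{eq:topbottom}
\Hom(A,A'[l-k])\neq0.
\end{equation}
If $A=A'$ is semistable, this forces $l=k$.

Now let $A$ be the first HN factor of $i_*M$ and $A'$ the last one, with phases $\phi$ and $\phi'$. We have just seen that each is concentrated in a single degree, say $k$ and $l$ respectively. There are non-zero morphisms $A\to i_*M$ and $i_*M\to A'$, so $l\leq0\leq k$. By \eqref{eq:topbottom}, $\phi\leq\phi'+l-k\leq\phi'$. Hence there is only one HN factor.
\end{proof}

\begin{Thm}\label{thm:ss}
Let $U\subset X$ be open, and let $U\to W$ be a family of tori over a polydisc. If a fibre $T$ is $\cP$-closed, then $\cO_T$ is semistable.
\end{Thm}
\begin{proof}
By \eqref{eq:surj}, there are vertical vector fields $v_1,\dots,v_m$ on $U$ that restrict to a basis of $H^0(T,T_T)$. They preserve the ideal $I$ of $T$, so each $(v_j,0)$ kills $\cO_T$. Let $G$ be a cohomology sheaf of a truncation of $\cO_T$. It is supported on $T$, so it is annihilated by a power of $I$. By Lemmas \ref{lem:cut} and \ref{lem:nabla}, each $(v_j,0)$ kills $I^kG/I^{k+1}G$. The corresponding operators \eqref{eq:nabla} define a holomorphic connection on this coherent $\cO_T$-module, which is therefore locally free.

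By a theorem of Matsushima and Morimoto \cite{Mat,Mor}, a vector bundle on a complex torus that admits a holomorphic connection is an iterated extension of line bundles in $\Pic^0$. So Lemma \ref{lem:pure} applies.
\end{proof}

\section{Torus bundle case}

\subsection{Iterated principal bundles}
An \emph{iterated principal torus bundle} is a manifold $X$ with a tower
\[
X=X_r\to X_{r-1}\to\dots\to X_0=\mathrm{pt},
\]
where $X_j\to X_{j-1}$ is a holomorphic principal bundle under a complex torus $T_j$. We denote the real Chern class of this bundle by $c_j\in H^2(X_{j-1},\R)\otimes H_1(T_j,\R)$.

We recall a standard fact.

\begin{Lem}\label{lem:flat}
A holomorphic principal torus bundle over a complex torus with vanishing real Chern class is a complex torus.
\end{Lem}
\begin{proof}
Let $A=V/\Lambda$ be the base and $T=V'/\Lambda'$ the structure group. Since $H^2(A,\Lambda')$ is torsion-free, the bundle comes from $H^1(A,\cO_A)\otimes V'$. This group is a quotient of $\Hom(\Lambda,V')$. So the total space is the quotient of $V\times T$ by $\Lambda$ acting through translations.
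\end{proof}

\begin{Thm}\label{thm:tower}
If an iterated principal torus bundle $X$ has a cohomological stability condition, then $X$ is a complex torus.
\end{Thm}
\begin{proof}
If all $c_j$ vanish, we conclude by Lemma \ref{lem:flat}. Otherwise let $j$ be the largest index with $c_j\neq0$. By Lemma \ref{lem:flat}, $X\to X_{j-1}$ is a family of tori. Let $T$ be a fibre.

Let $(\cP,Z)$ be a stability condition. We apply Proposition \ref{prop:loc} in turn to the maps $X\to X_i$ for $i=1,\dots,j-1$, taking for $V$ the restriction of $X_i\to X_{i-1}$ to a polydisc. This shows that $T$ is $\cP$-closed. By Theorem \ref{thm:ss}, $Z(\cO_T)\neq0$.

On the other hand, let $\alpha\in H^2(X_{j-1},\R)$ be a non-zero component of $c_j$. Its pull-back to $X_j$ vanishes. By Poincar\'e duality, the class of a point of $X_{j-1}$ has the form $\alpha\cup\beta$, so its pull-back $[T]\in H^*(X,\R)$ vanishes as well. By \eqref{eq:rr}, $\ch(\cO_T)=[T]=0$. So $Z$ is not cohomological.
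\end{proof}

\begin{Cor}\label{cor:iwasawa}
The Iwasawa manifold has no stability condition of Bott--Chern type.
\end{Cor}
\begin{proof}
The Iwasawa manifold is a principal elliptic bundle $\pi\colon X\to A$ over an abelian surface. It has a holomorphic $1$-form $\theta$ with $d\theta=\pi^*\omega$, where $\omega$ is a non-zero holomorphic $2$-form. Then $\partial\dbar(\theta\wedge\bar\theta)=-\pi^*(\omega\wedge\bar\omega)$. Since $H^{2,2}_\BC(A)$ is one-dimensional, the Bott--Chern class of a fibre $E$ vanishes, and $\ch_\BC(\cO_E)=0$ by \eqref{eq:rr}. As in the previous proof, $\cO_E$ is semistable for every stability condition.
\end{proof}

\subsection{Elliptic bundles over surfaces}
A simply connected manifold has no non-constant map to a torus. In place of Proposition \ref{prop:loc}, we use a symmetry $(v,\eta)$ in which both components are non-zero.

Let $\pi\colon X\to Y$ be a holomorphic principal bundle under an elliptic curve $\C/\Lambda$, over a connected compact complex surface. Let $\theta$ be a connection form of type $(1,0)$, so that $\theta$ restricts to $dz$ on every fibre, and write $d\theta=\pi^*\omega$.

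\begin{Prop}\label{prop:elliptic}
Assume that $\omega$ has type $(1,1)$, that $\int_Y\omega\wedge\bar\omega\neq0$, and that some point $y_0\in Y$ lies on no compact curve. Then $X$ has no locally finite stability condition of Bott--Chern type.
\end{Prop}
\begin{proof}
Let $i\colon E\hookrightarrow X$ be the fibre over $y_0$. We have $\partial\dbar(\theta\wedge\bar\theta)=\pi^*(\omega\wedge\bar\omega)$, so the class of a fibre vanishes in Bott--Chern cohomology, and hence in de Rham cohomology. For $d=1,2$, choose a line bundle of degree $d$ on $E$ and let $M_d$ be its direct image on $X$. By \eqref{eq:rr}, $\ch_\BC(M_d)=d\cdot[\mathrm{pt}]$.

Let $v$ be the vector field on $X$ that restricts to $\partial/\partial z$ on the fibres. For a line bundle on a fibre, the differences of local holomorphic connections along $v$ define a class in $H^1(\cO)$. This is the Atiyah class, and it equals the degree times a fixed non-zero class $a$. The form $\bar\theta$ is $\dbar$-closed, so a suitable multiple of it defines a class $\eta\in H^1(X,\cO_X)$ that restricts to $a$ on every fibre. By Lemma \ref{lem:nabla}, $\xi_d=(v,d\eta)$ kills $M_d$.

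We claim that \emph{for every cut $A\to M_d\to B\to A[1]$, the cohomology sheaves of $A$ and $B$ are iterated extensions of line bundles of degree $d$ on $E$.}

First consider a coherent sheaf on a fibre that is killed by $\xi_d$. It has local connections, so it is locally free. Each of its direct summands is killed by $\xi_d$, and taking traces in \eqref{eq:nabla} shows that each has slope $d$. By Atiyah's classification \cite{Ati}, the sheaf is an iterated extension of line bundles of degree $d$.

Now let $G$ be a cohomology sheaf of $A$ or $B$. By Lemmas \ref{lem:cut} and \ref{lem:nabla}, the previous paragraph applies to $I^kG/I^{k+1}G$, where $I$ is the ideal of any fibre. In particular, $\dim G\otimes\C(x)$ is constant along each fibre. If $G$ had positive rank, it would thus be locally free near a general fibre, and $\det G$ would have degree $d\rk G\neq0$ on that fibre. This is impossible, because the fibres are homologous to zero. So $\pi(\Supp G)$ is a proper analytic subset of $Y$, and it has no component of positive dimension through $y_0$. By Lemma \ref{lem:cut}, $A$ and $B$ are supported on $E$. The claim follows.

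Suppose that $(\cP,Z)$ is a locally finite stability condition of Bott--Chern type. By the claim and Lemma \ref{lem:pure}, $M_d$ is semistable, say of phase $\phi_d$. We show that it is stable. Choose a stable subobject $S\subset M_d$ in $\cP(\phi_d)$, and let $A\subset M_d$ be the largest subobject all of whose simple factors are isomorphic to $S$. Then $A\to M_d\to B=M_d/A$ is a cut. If $B\neq0$, the claim shows that $Z(A)$ and $Z(B)$ are positive integer multiples of $Z(M_d)$, although their sum is $Z(M_d)$. So $A=M_d$, and there is a non-zero composition $M_d\twoheadrightarrow S\hookrightarrow M_d$. As $\Hom(M_d,M_d)=\C$, it follows that $M_d=S$.

Finally, $\Hom(M_1,M_2)\neq0$ and $\Ext^1(M_2,M_1)\neq0$, so $\phi_1\leq\phi_2\leq\phi_1+1$. Since $Z(M_2)=2Z(M_1)$, we get $\phi_1=\phi_2$. We have found a non-zero morphism between non-isomorphic stable objects of equal phase, which is absurd.
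\end{proof}

\begin{Cor}\label{cor:k3}
There are simply connected compact Calabi--Yau threefolds with no locally finite stability condition of Bott--Chern type.
\end{Cor}
\begin{proof}
By surjectivity of the period map, there is a K3 surface $Y$ with Picard lattice $\Z h_1\oplus\Z h_2$, where $h_1^2=h_2^2=-4$ and $h_1h_2=0$. It contains no curve, since the class of an irreducible curve on a K3 surface is non-zero and has square at least $-2$. Represent $h_1$ and $h_2$ by real $(1,1)$-forms $\omega_1$ and $\omega_2$. The product of the two corresponding circle bundles is a holomorphic principal $\C/\Z[i]$-bundle $X\to Y$, with a connection of curvature $\omega=\omega_1+i\omega_2$; see \cite{GP}. The canonical bundle of $X$ is pulled back from $Y$, so it is trivial.

The group $\pi_1(X)$ is the cokernel of $(h_1,h_2)\colon H_2(Y,\Z)\to\Z^2$. It vanishes because the Picard lattice is primitive. Since $\int_Y\omega\wedge\bar\omega=-8$, Proposition \ref{prop:elliptic} applies.
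\end{proof}

\section{Arbitrary central charges}

In this section we prove Theorem \ref{intro:1}. A cycle that is homologous to zero may well have a class of infinite order in $\K(X)$, so the examples above do not suffice.

\subsection{A threefold fibred in tori}
We use the toric degeneration of tori due to Mumford \cite{Mum} (see also \cite{Nak}), with a period matrix that is not symmetric.

Let $C$ be an elliptic curve with a non-zero holomorphic $1$-form $dc$, and let $f$ be a non-constant meromorphic function on $C$ with simple zeros and poles. We define a smooth surface $\cS(f)\to C$. Away from the zeros and poles, it is the product with $\C^*$, with fibre coordinate $z$. Near a zero we use the local coordinate $t=f$ on $C$, and near a pole we use $t=1/f$. Over such a disc, $\cS(f)$ is the open subset $\{|t|<\epsilon\}$ of the toric surface covered by copies of $\C^2$ with coordinates
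\[
u_m=z\,t^{-m},\qquad w_m=z^{-1}t^{m+1}\qquad(m\in\Z).
\]
Thus $t=u_mw_m$, and the fibre over $t=0$ is an infinite chain of projective lines. The maps $z\mapsto fz$ and $z\mapsto\lambda z$, for $\lambda\in\C^*$, extend to automorphisms of $\cS(f)$ over $C$. The section $z=1$ extends over all of $C$. Since $d\log z\wedge dt=du_m\wedge dw_m$, the form $d\log z\wedge dc$ is holomorphic and nowhere zero on $\cS(f)$.

Fix one such function $f_1$, and let $f_2$ be a translate of $f_1$ by a sufficiently small non-zero element of $C$. Then $0<|f_2|<1$ at the zeros of $f_1$, and $1<|f_2|<\infty$ at its poles. The same holds with $f_1$ and $f_2$ exchanged. Let $C^\circ$ be the complement of all these zeros and poles, and put $\ell_j=\log|f_j|$. The function $\ell_1\ell_2$ tends to $+\infty$ at each point of $C\setminus C^\circ$, so it is bounded below on $C^\circ$. Fix a zero $c_0$ of $f_1$, and set
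\[
q=f_2(c_0)^N,\qquad\kappa=\log|q|,
\]
where the integer $N$ is so large that $\ell_1\ell_2+\kappa^2>0$ on $C^\circ$.

Let $\cY=\cS(f_1)\times_C\cS(f_2)$. Over every point of $C$ at least one of the two factors is a submersion, so $\cY$ is a smooth threefold. It contains $\cY^\circ=C^\circ\times(\C^*)^2$ as a dense open subset. The commuting automorphisms
\[
\gamma_1(z_1,z_2)=(f_1z_1,\;qz_2),\qquad\gamma_2(z_1,z_2)=(q^{-1}z_1,\;f_2z_2)
\]
define an action of $\Z^2$ on $\cY$ over $C$. It preserves the nowhere vanishing holomorphic form $d\log z_1\wedge d\log z_2\wedge dc$.

\begin{Prop}\label{prop:threefold}
This action is free, properly discontinuous and cocompact. The quotient $Y=\cY/\Z^2$ is a compact Calabi--Yau threefold, and $Y\to C$ is a family of tori over $C^\circ$.
\end{Prop}
\begin{proof}
Put $x_j=\log|z_j|$, and define $\rho\colon\cY^\circ\to\R^2$ by
\[
\begin{pmatrix}x_1\\x_2\end{pmatrix}=\begin{pmatrix}\ell_1&-\kappa\\ \kappa&\ell_2\end{pmatrix}\rho.
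\]
The matrix is invertible by the choice of $N$, and $\rho(\gamma_1^a\gamma_2^b\,y)=\rho(y)+(a,b)$. We claim that a subset of $\cY^\circ$ is relatively compact in $\cY$ if and only if $\rho$ is bounded on it.

This is clear over a compact subset of $C^\circ$. It remains to work over a small closed disc around a zero or a pole of $f_1$, the case of $f_2$ being symmetric. There $\ell_1=\pm\log|t|$, and
\[
\begin{pmatrix}x_1/\ell_1\\x_2\end{pmatrix}=\begin{pmatrix}1&-\kappa/\ell_1\\ \kappa&\ell_2\end{pmatrix}\rho.
\]
This matrix extends continuously to the centre of the disc, where its determinant is $\ell_2\neq0$. So $\rho$ is bounded on a set exactly when $x_1/\log|t|$ and $x_2$ are. The condition $m\leq x_1/\log|t|\leq m+1$ is equivalent to $|u_m|\leq1$ and $|w_m|\leq1$, which defines a relatively compact set. Conversely, $x_1/\log|t|$ is bounded on any set on which $u_m$ and $w_m$ are bounded and $|t|\leq1/2$. This proves the claim.

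Let $V\subset\cY$ be open and relatively compact. If $\gamma V\cap V$ is non-empty, then it meets $\cY^\circ$, so the claim leaves only finitely many possibilities for $\gamma$. Hence the action is properly discontinuous. It is free because $\Z^2$ has no torsion. The closure of $\rho^{-1}([0,1]^2)$ is compact, and its image in $Y$ is dense, so $Y$ is compact. The invariant volume form descends to $Y$. Finally, the fibres over $C^\circ$ are compact quotient groups of $(\C^*)^2$, hence complex tori.
\end{proof}

Let $s\colon C\to\cY$ be the section $z_1=z_2=1$, and put $y_0=s(c_0)$. The fibre of $\cY$ over $c_0$ is the product of an infinite chain of projective lines with $\C^*$, and $y_0$ lies on the chain $R=\{z_2=1\}$ in this fibre. The element
\[
\delta=\gamma_1\gamma_2^{-N}
\]
multiplies $z_2$ by $qf_2^{-N}$, which takes the value $1$ at $c_0$. So $\delta$ preserves $R$. In particular, \emph{the points $y_0$ and $\delta y_0$ are joined in $\cY$ by a finite chain of rational curves.}

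\subsection{A torsion class}
Let $E$ be an elliptic curve, let $n\geq5$, and put $A=E^{n-3}$. Consider the automorphism
\[
\tau(e_1,e_2,\dots,e_{n-3})=(e_1+e_2,e_2,\dots,e_{n-3})
\]
of $A$, and let $E_1\subset A$ be the first factor.

\begin{Lem}\label{lem:relation}
The class $2[\cO_{E_1}]$ lies in the image of $\tau_*-1\colon\K(A)\to\K(A)$.
\end{Lem}
\begin{proof}
Pushing forward from the first two factors, we may assume that $A=E^2$. Let $D_k=\{e_1=ke_2\}$, so that $D_k=\tau^k(D_0)$. Write $a_k=[\cO_{D_k}]$ and $b=[\cO_{E_1}]$. The divisor of the function $\wp(e_1)-\wp(e_2)$ is $D_1+D_{-1}-2D_0-2E_1$. Since $[\cO(-D)]=1-[\cO_D]$, we obtain
\[
(1-a_1)(1-a_{-1})=(1-a_0)^2(1-b)^2
\]
in the ring $\K(A)$. The classes $a_0$ and $b$ are pull-backs of the class of a point on a curve, so $a_0^2=b^2=0$. Moreover $a_0b=[\cO_0]$, the class of the origin. The curves $D_1$ and $D_{-1}$ meet transversally in the four $2$-torsion points of $D_1$, and the sum of these points is linearly equivalent on $D_1$ to four times the origin. So $a_1a_{-1}=4[\cO_0]$. Expanding both sides gives
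\[
2b=a_1+a_{-1}-2a_0=(\tau_*-1)(a_0-a_{-1}).\qedhere
\]
\end{proof}

Let $\Z^2$ act on $A$ with $\gamma_1$ acting as $\tau$ and $\gamma_2$ acting trivially, and define
\[
X=(\cY\times A)/\Z^2.
\]
This is a holomorphic fibre bundle over $Y$ with fibre $A$. Since $\tau$ preserves the holomorphic volume form of $A$, the manifold $X$ is a connected compact Calabi--Yau manifold of dimension $n$. Each $y\in\cY$ gives an embedding $\iota_y\colon A\hookrightarrow X$ onto a fibre of $X\to Y$. As $\delta$ acts on $A$ by $\tau$, we have
\begin{equation}\label{eq:monodromy}
\iota_{\delta y}\circ\tau=\iota_y.
\end{equation}
Choose $c_1\in C^\circ$ such that $c_1-c_0$ is a torsion point of $C$, say of order $m$. Put $y_1=s(c_1)$, and let $T=\iota_{y_1}(E_1)\subset X$.

\begin{Prop}\label{prop:torsion}
We have $2m[\cO_T]=0$ in $\K(X)$.
\end{Prop}
\begin{proof}
Let $g\colon\Gamma\to\cY$ be a holomorphic map from a smooth compact curve. It induces a proper map $\Gamma\times A\to X$. For $p\in\Gamma$ and $\alpha\in\K(A)$, the class $\iota_{g(p)*}\alpha$ is the direct image of $[\cO_p]\boxtimes\alpha$ under this map. So every linear relation in $\K(\Gamma)$ among classes of points gives the same relation among the homomorphisms $\iota_{g(p)*}\colon\K(A)\to\K(X)$.

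We apply this first to the rational curves that join $y_0$ to $\delta y_0$. It gives $\iota_{y_0*}=\iota_{\delta y_0*}$. By \eqref{eq:monodromy}, $\iota_{y_0*}\circ(\tau_*-1)=0$, and so $2\iota_{y_0*}[\cO_{E_1}]=0$ by Lemma \ref{lem:relation}. We then apply it to the section $s$. Since $m[\cO_{c_1}]=m[\cO_{c_0}]$ in $\K(C)$, it gives $m\,\iota_{y_1*}=m\,\iota_{y_0*}$. The statement follows.
\end{proof}

\begin{Thm}\label{thm:main}
The category $\Db(X)$ has no stability condition.
\end{Thm}
\begin{proof}
Let $\cP$ be a slicing of $\Db(X)$. We apply Proposition \ref{prop:loc} three times.

First, we apply it to $S=X$ and the map $X\to C$. It shows that the fibre of $X$ over $c_1$ is $\cP$-closed.

Second, let $W\subset C^\circ$ be a disc around $c_1$. By Proposition \ref{prop:threefold}, $Y|_W\to W$ is a family of tori. The map $X|_W\to Y|_W$ then shows that $\iota_{y_1}(A)$ is $\cP$-closed.

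Third, the coordinates $e_2,\dots,e_{n-3}$ are invariant under $\tau$, so they define a map $X\to E^{n-4}$. Its fibre over the origin meets $\iota_{y_1}(A)$ in $T$. So $T$ is $\cP$-closed.

The curve $T$ is a fibre of the principal $E$-bundle $X\to Y\times E^{n-4}$. By Theorem \ref{thm:ss}, $\cO_T$ is semistable for $\cP$. By Proposition \ref{prop:torsion}, every homomorphism $Z\colon\K(X)\to\C$ vanishes on $\cO_T$. Hence no central charge is compatible with $\cP$.
\end{proof}

\subsection{Further questions}

\begin{Ques}
Is there a compact Calabi--Yau threefold or fourfold with no stability condition for any central charge?
\end{Ques}

Our construction uses three dimensions for the base and two for a fibre with an automorphism that acts on its Grothendieck group with infinite order. For the threefolds of Section 3 we have excluded only central charges of Bott--Chern type.

\begin{Ques}
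Does every Calabi--Yau manifold that is bimeromorphic to a compact K\"ahler manifold carry a stability condition?
\end{Ques}

All of our examples are covered by subvarieties of positive dimension that are homologous to zero, so none of them is bimeromorphic to a K\"ahler manifold. A Moishezon counterexample would give a smooth and proper Calabi--Yau category without stability conditions.

\end{document}
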